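\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{pbm}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Unimodular triangulations for all dilations $k\ge3$\\ of lattice 3-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A triangulation of a lattice polytope is unimodular if its vertices are lattice points and its simplices have the smallest possible volume. We prove that $kP$ has a unimodular triangulation for every lattice $3$-polytope $P$ and every integer $k\ge3$. This settles the cases $k=3$ and $k=5$, left open by Santos and Ziegler, and it is best possible, since $k=1$ and $k=2$ are known to fail. The triangulations are explicit. They are obtained by joining edges in one lattice plane to monotone paths in the next.
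\end{abstract}

\section{Introduction}

Let $P$ be a {\em lattice polytope}, that is, a convex polytope with vertices in a given lattice. A lattice simplex is {\em empty} if its vertices are its only lattice points, and {\em unimodular} if they are an affine basis of the lattice points in its affine hull. A {\em unimodular dissection} of $P$ is a family of full-dimensional unimodular simplices with disjoint interiors and union $P$. It is a {\em unimodular triangulation} if the simplices meet face to face. Every lattice polygon has a unimodular triangulation, but in dimension three there are empty tetrahedra of any volume, and one has to dilate first. In this paper we determine which dilation factors work for all lattice $3$-polytopes. The question comes from toric geometry, where unimodular triangulations correspond to crepant resolutions; see the survey \cite{hpps}.

Knudsen, Mumford and Waterman proved that every lattice polytope has a dilation with a unimodular triangulation \cite{kkms}, and Liu showed that all sufficiently large dilations of a given polytope have one \cite{liu}. In dimension three, Kantor and Sarkaria proved that the factor $k=4$ always works and that $k=2$ does not \cite{ks}. The strongest result is that of Santos and Ziegler \cite{sz}, whose paper includes earlier work of Ziegler based on discussions with Lagarias. They showed that $kP$ has a unimodular dissection for every $k\ge2$, and a unimodular triangulation for $k=4$ and for every $k\ge6$. They left open the cases $k=3$ and $k=5$; see also \cite[Section 4.1]{hpps}.

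The two cases are open for different reasons. Following \cite{sz}, a unimodular triangulation of a dilated empty tetrahedron $k\Delta$ has {\em standard boundary} if all its boundary edges are parallel to edges of $\Delta$. Such triangulations can be glued to one another. For $k=5$, unimodular triangulations of $k\Delta$ were known, but with no guarantee that they can be glued. For $k=3$, it was not known whether $k\Delta$ always has a unimodular triangulation at all. Our results are as follows.

\begin{theorem}\label{main}
\begin{enumerate}
\item For every empty lattice tetrahedron $\Delta$ and every integer $k\ge3$, the dilation $k\Delta$ has a unimodular triangulation with standard boundary $($Proposition \ref{tetra}\/$)$.
\item For every lattice $3$-polytope $P$ and every integer $k\ge3$, the dilation $kP$ has a unimodular triangulation. It can be chosen to refine the dilation of any given lattice triangulation of $P$ $($Corollary \ref{poly}\/$)$.
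\item For every lattice $3$-polytope $P$ there is a number $\kappa(P)\in\{1,2,3\}$ such that $kP$ has a unimodular triangulation if and only if $k\ge\kappa(P)$. All three values occur $($Corollary \ref{threshold}\/$)$.
\end{enumerate}
\end{theorem}

The first part is new for $k=3,5,7,11$, and the second for $k=3,5$. The proof treats all $k\ge3$ at once. We make no claim about regularity of the triangulations.

Our tool is the construction with which De Loera, Santos and Takeuchi \cite{dst} produce large dissections of $3$-polytopes, and whose inspiration they credit to Lagarias and Ziegler. An edge parallel to a triangulated polygon is joined to a monotone path in the polygon, and its endpoints are joined to the regions on the two sides of the path. In \cite{dst} this is done above and below the same polygon with paths that cross, so the two halves do not match. The same conflict occurs inside $k\Delta$: its bottom edge requires paths monotone in one direction, and its top edge requires paths monotone in another. The construction of \cite{sz} for $k\ge4$ changes direction in an intermediate lattice plane, and for $k=3$ there is no such plane.

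We change direction between two consecutive planes instead. The single edge is replaced by a closed polygon in the lower plane. Each side of the polygon is joined to its own monotone path in the upper plane, and all these paths end at one point. One step of the Euclidean algorithm gives sides whose paths are narrow enough not to cross.

Section \ref{layers} recalls the setting, which is taken from \cite{sz}. The paths are constructed in Section \ref{paths}, and the tetrahedra in Section \ref{triang}.

\section{Layers and monotone paths}\label{layers}

We start by fixing coordinates. By White's theorem \cite{white}, every empty lattice tetrahedron is lattice equivalent to
$\conv\{(0,0,0),(1,0,0),(0,0,1),(p_0,q,1)\}$ in $\Z^3$, with $q\ge1$ and $\gcd(p_0,q)=1$. Apply the map $(x,y,z)\mapsto(qx-p_0y,y,z)$ and put $p=-p_0$. The tetrahedron becomes
\[
\Delta=\conv\{(0,0,0),(q,0,0),(0,0,1),(0,q,1)\},
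\]
and the lattice becomes $\Lambda\times\Z$, where
\[
\Lambda=\{(x,y)\in\Z^2: x\equiv py \pmod q\}.
\]
Only the class of $p$ modulo $q$ matters. The map $(x,y,z)\mapsto(q-qz-x,y,z)$ preserves $\Delta$ and changes $p$ to $-p$. Hence we may assume that either $p=1$ or $2\le p<q/2$.

For $\ell=0,\dots,k$, the {\em layer} of $k\Delta$ at height $z=\ell$ is the rectangle
\[
L_\ell=[0,(k-\ell)q]\times[0,\ell q].
\]
The lines $y=jq$ cut it into $\ell$ {\em rows}. The {\em slab} $S_\ell$ is the part of $k\Delta$ between $L_\ell$ and $L_{\ell+1}$. A triangulation of a slab is {\em standard} if all its edges on the boundary of $k\Delta$ are parallel to edges of $\Delta$. Thus the allowed directions are the two horizontal coordinate directions and
\begin{equation}\label{directions}
(0,0,1),\quad (0,q,1),\quad (-q,0,1),\quad (-q,q,1).
\end{equation}

For $e,d\in\Lambda$ put $e\wedge d=(e_xd_y-e_yd_x)/q$. This is the determinant normalized to $\Lambda$. An {\em $e$-path} is a lattice path whose steps $d$ all satisfy $e\wedge d=1$. Its steps are primitive vectors. Joining an edge of direction $e$ in one layer to an $e$-path in an adjacent layer produces unimodular tetrahedra. Put
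\[
h=(q,0),\qquad v=(0,q).
\]
An $h$-path raises $y$ by one at each step and is called a {\em $Y$-path}. A $(-v)$-path raises $x$ by one at each step and is called an {\em $X$-path}. A path is {\em ascending} if $y$ increases strictly along it. Ascending paths are graphs of functions of $y$, so it makes sense to say that one lies weakly to the left of another.

A set of primitive segments in the plane is {\em compatible} if any two distinct ones meet only in lattice points. A compatible set in a lattice polygon extends to a triangulation that uses all lattice points, and this triangulation is unimodular by Pick's theorem. Distinct primitive segments cannot overlap, so incompatible ones cross transversally. In particular, segments lying weakly on opposite sides of a line are compatible. So are the edges of two ascending paths with primitive steps, if one path lies weakly to the left of the other.

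To check that tetrahedra fit together we use oriented simplicial chains on the set of lattice points. A path is the sum of its directed edges, so $-\gamma$ is the reverse of $\gamma$. Triangles in a layer are oriented counterclockwise. Juxtaposition denotes the join. With the convention $\partial a=1$ for a point $a$, we have
\[
\partial(\alpha\beta)=(\partial\alpha)\beta+(-1)^{|\alpha|}\alpha\,\partial\beta,
\]
where $|\alpha|$ is the number of vertices of the simplices in $\alpha$. If the first factor lies in $L_\ell$ and the second in $L_{\ell+1}$, the following are positively oriented unimodular tetrahedra:
\begin{equation}\label{types}
\begin{gathered}
(\text{unimodular triangle})(\text{point}),\qquad
(\text{point})(\text{unimodular triangle}),\\
-[a,a+e][b,b+d]\quad\text{with } e\wedge d=1 .
\end{gathered}
\end{equation}

The next lemma is a form of the usual pseudomanifold criterion for triangulations \cite[Section 4.5]{drs}.

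\begin{lemma}\label{criterion}
Let $S$ be a convex $3$-polytope and let $C$ be a sum of positively oriented tetrahedra contained in $S$. Suppose that $\partial C$ is the sum, with signs, of the triangles of a triangulation of $\partial S$. Then the tetrahedra in $C$ form a triangulation of $S$ that extends this triangulation of $\partial S$.
\end{lemma}

\begin{proof}
Count the tetrahedra of $C$ that contain a generic point. When the point crosses a plane, the count changes by a signed sum of the coefficients in $\partial C$ of the triangles crossed. So the count is constant inside $S$, and it differs by one from its value $0$ outside. Hence the tetrahedra form a dissection. A facet of a tetrahedron that is not in $\partial S$ cancels in $\partial C$, so it is also a facet of a tetrahedron on its other side.

Suppose that tetrahedra $\tau$ and $\tau'$ meet, and let $x$ be in the relative interior of $\tau\cap\tau'$. Join their interiors by a generic segment very close to $x$. The segment passes from one tetrahedron to the next through common facets containing $x$. The smallest face containing $x$ is therefore the same in $\tau$ and in $\tau'$. This face contains $\tau\cap\tau'$, so it equals $\tau\cap\tau'$.
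\end{proof}

We now recall the construction of \cite{dst}, in the version with several edges given in \cite[Section 4]{sz}.

\begin{lemma}\label{prism}
Let $R$ be a row of a layer, with a unimodular triangulation. Let $\gamma_1,\dots,\gamma_N$ be $Y$-paths in it from the bottom side to the top side, each weakly to the left of the next. Let $x_0,\dots,x_N$ be lattice points of an adjacent layer with $x_i-x_{i-1}=h$. Then the triangulation of $R$ extends to a unimodular triangulation of $\conv(R\cup\{x_0,x_N\})$. In its two slanted trapezoidal facets, the edge $[x_{i-1},x_i]$ is joined to the endpoints of $\gamma_i$.
\end{lemma}

\begin{proof}
By reflection, assume that $R$ is in the higher layer. Let $\gamma_0$ and $\gamma_{N+1}$ be its left and right sides, and let $R_i$ be the sum of the triangles between $\gamma_i$ and $\gamma_{i+1}$. In the boundary of
$\sum_{i=0}^N x_iR_i-\sum_{i=1}^N[x_{i-1},x_i]\gamma_i$,
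the terms $x_{i-1}\gamma_i$ and $x_i\gamma_i$ cancel for $1\le i\le N$. What remains is the stated triangulation of the boundary, and Lemma \ref{criterion} applies.
\end{proof}

Call a unimodular triangulation of a layer {\em $Y$-combed} if it contains the segments that separate the rows, and each row $(j-1)q\le y\le jq$ contains, for every $i$, a $Y$-path from $(iq,(j-1)q)$ to $(iq,jq)$, each path weakly to the left of the next. For the segment $L_0$ the condition is empty. Define {\em $X$-combed} by exchanging $x$ and $y$.

If $q\ge2$, every layer has a $Y$-combed triangulation. In each row, take any $Y$-path through the $q-1$ intermediate ordinates. Join its first vertex to all lattice points on the bottom side, and its last vertex to all lattice points on the top side. These segments are compatible.

The following proposition summarizes what we need from the method of \cite{sz}.

\begin{proposition}\label{easy}
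\begin{enumerate}
\item $Y$-combed triangulations of $L_\ell$ and $L_{\ell+1}$, for $\ell\le k-2$, extend to a standard unimodular triangulation of $S_\ell$.
\item An $X$-combed triangulation of $L_{k-1}$ extends to a standard unimodular triangulation of $S_{k-1}$.
\item If $p=1$ and $k\ge2$, then $k\Delta$ has a unimodular triangulation with standard boundary.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Subdivide $S_\ell$ into the following $2\ell+1$ polytopes. The $j$-th row of $L_{\ell+1}$ is joined to the segment $y=(j-1)q$ of $L_\ell$, and the $j$-th row of $L_\ell$ is joined to the segment $y=jq$ of $L_{\ell+1}$. Apply Lemma \ref{prism} to each polytope. For the $i$-th edge of the segment, use the path with endpoints at $x=(i-1)q$ in the first case, and at $x=iq$ in the second.

In every slanted trapezoid, the point with $x=iq$ at height $\ell+1$ is then joined to the points with $x=iq$ and $x=(i+1)q$ at height $\ell$. So the triangulations agree on common facets. The non-horizontal boundary edges all lie in these trapezoids and have the directions \eqref{directions}.

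(2) This is the case $\ell=0$ of (1), after applying $(x,y,z)\mapsto(y,x,k-z)$.

(3) The lattice points of the square $[0,q]^2$ are $(q,0)$, $(0,q)$ and the diagonal points $(i,i)$. Triangulate the square by joining the first two points to all the diagonal edges. This triangulation contains the $Y$-paths
\[
(0,0),(1,1),\dots,(q-1,q-1),(0,q)\quad\text{and}\quad (q,0),(1,1),\dots,(q,q),
\]
and it is symmetric in $x$ and $y$. Its translates give triangulations of $L_1,\dots,L_{k-1}$ that are both $Y$-combed and $X$-combed. Now use (1) and (2).
\end{proof}

\section{Compatible paths in two consecutive layers}\label{paths}

In this section $k\ge3$ and $2\le p<q/2$. We will make the layers up to $L_{k-2}$ $Y$-combed and the layer $L_{k-1}$ $X$-combed. Then only the slab $S_{k-2}$ is not covered by Proposition \ref{easy}. Put $m=k-2$ and $H=(m+1)q$, and denote the two layers of this slab by
\[
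A=L_{k-2}=[0,2q]\times[0,mq],\qquad B=L_{k-1}=[0,q]\times[0,H].
\]
Divide $q$ by $p$:
\[
q=np+r,\qquad n\ge2,\qquad 1\le r\le p-1 .
\]
The vectors
\[
u=(p,1),\qquad t=h-nu=(r,-n)
\]
belong to $\Lambda$ and satisfy
\[
h\wedge u=t\wedge u=1,\qquad u\wedge v=p,\qquad t\wedge v=r .
\]
In particular, both are primitive.

We single out two triangles in each layer. In $A$ they are
\[
D=\conv\{(0,0),\ (2q,0),\ (2np,2n)\}
\]
and its image $D'$ under the half-turn about the center of $A$. The two upper sides of $D$ consist of $2n$ steps $u$ and two steps $t$. Since $2n<q$, the triangle $D$ lies in the first row and $D'$ in the last. In $B$ they are the unimodular triangles
\[
F=\conv\{(0,0),(q,0),s\},\qquad F'=\conv\{(q,H),(0,H),s'\},
\]
where $s=(p,1)$ and $s'=(q-p,H-1)$. They are exchanged by the half-turn about the center of $B$. Figure \ref{fig} shows an example of everything constructed in this section.

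\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.28]
\begin{scope}[yshift=5cm]
\fill[black!12] (0,0)--(18,6)--(20,0)--cycle;
\fill[black!12] (20,10)--(2,4)--(0,10)--cycle;
\draw (0,0) rectangle (20,10);
\draw[very thick] (0,0)--(18,6)--(20,0)--(20,10)--(2,4)--(0,10)--cycle;
\draw (9,3)--(2,4);
\draw (10,0)--(3,1)--(20,0);
\draw (0,10)--(17,9)--(10,10);
\foreach \x/\y in {3/1,6/2,9/3,2/4,5/5,8/6,1/7,4/8,7/9,13/1,16/2,19/3,12/4,15/5,18/6,11/7,14/8,17/9,10/0,10/10}
  \fill (\x,\y) circle (.18);
\node at (14.3,3) {$D$};
\node at (5.7,7) {$D'$};
\end{scope}
\begin{scope}[xshift=26cm]
\fill[black!12] (0,0)--(3,1)--(10,0)--cycle;
\fill[black!12] (10,20)--(7,19)--(0,20)--cycle;
\draw (0,0) rectangle (10,20);
\draw (0,0)--(3,1)--(10,0);
\draw (10,20)--(7,19)--(0,20);
\draw (1,17)--(2,14)--(3,11)--(4,8)--(5,5)--(6,2)--(7,9)--(8,6)--(9,3);
\foreach \y in {0,10,20} {\draw (0,\y)--(1,17); \draw (9,3)--(10,\y);}
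\draw[very thick] (3,1)--(2,4)--(1,7)--(3,11)--(5,15)--(7,19);
\draw[very thick,dashed] (3,1)--(3,11)--(4,18)--(7,19);
\foreach \x/\y in {3/1,6/2,9/3,2/4,5/5,8/6,1/7,4/8,7/9,3/11,6/12,9/13,2/14,5/15,8/16,1/17,4/18,7/19,0/10,10/10}
  \fill (\x,\y) circle (.18);
\node[right] at (3,11) {$w$};
\node[above right] at (3,1) {$s$};
\node[below right] at (7,19) {$s'$};
\end{scope}
\end{tikzpicture}
\caption{The layers $A$ (left) and $B$ (right) for $k=3$, $p=3$, $q=10$. The thick line in $A$ is the closed polygon of Proposition \ref{slab}. In $B$, the $u$-paths are thick, the $t$-paths are dashed, and the $X$-paths are thin.}
\label{fig}
\end{figure}

\begin{proposition}\label{layerA}
The triangles $D$ and $D'$ have disjoint interiors, and $A$ has a $Y$-combed unimodular triangulation $T_A$ in which both are unions of triangles.
\end{proposition}

\begin{proof}
It suffices to treat $m=1$, since for larger $m$ we can stack translates of that triangulation. Consider the functional $\psi(x,y)=u\wedge(x,y)=(py-x)/q$. On the vertices of $D$ it takes the values $0,-2,0$, and on those of $D'$ the values $p-2,p,p-2$. So $D$ lies in the half-plane $\psi\le0$, and $D'$ lies in the half-plane $\psi\ge p-2\ge0$.

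For $1\le y\le q-1$, the two lattice points of $A$ with ordinate $y$ have $\psi=\lfloor py/q\rfloor$ and $\psi=\lfloor py/q\rfloor-1$. Since $0\le\lfloor py/q\rfloor\le p-1$, one of them has
\[
\psi=\min\{\lfloor py/q\rfloor,\ p-2\}.
\]
Call it $P_y$. The $Y$-path $P_1,\dots,P_{q-1}$ lies in the band $0\le\psi\le p-2$. Its first vertex $P_1=u$ is on a side of $D$, and its last vertex $P_{q-1}=(2q,q)-u$ is on a side of $D'$.

Join $P_1$ to the three points $(iq,0)$, and $P_{q-1}$ to the three points $(iq,q)$. Add the primitive segments on the sides of $D$ and $D'$. The segments inside $D$ are compatible with one another, and so are those inside $D'$ and those of the path. Any two of these three groups are weakly separated by a line. So the whole set is compatible, and any unimodular triangulation containing it is as required.
\end{proof}

The $u$-paths and $t$-paths in $B$ will run inside narrow vertical strips.

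\begin{lemma}\label{strip}
Let $J$ be a set of $p$ $($respectively, $r)$ consecutive integers. The lattice points with abscissa in $J$ are the vertices of an infinite ascending $u$-path $($respectively, $t$-path$)$ $\Gamma_J$. If $J'$ consists of the first $r$ elements of a set $J$ of $p$ consecutive integers, then $\Gamma_{J'}$ lies weakly to the left of $\Gamma_J$. If $J'$ consists of the last $r$ elements, it lies weakly to the right.
\end{lemma}

\begin{proof}
Let $e$ be $u$ or $t$, so that $|J|=e_x$. Each lattice line parallel to $e$ has exactly one lattice point with abscissa in $J$. Taken in order, these points form an $e$-path. A step $d$ of this path has $|d_x|<e_x$, so
\[
e_xd_y=q+e_yd_x>q-|e_y|e_x>0,
\]
because $p<q$ and $nr<q$. Hence the path is ascending.

The path $\Gamma_{J'}$ is obtained from $\Gamma_J$ by skipping the vertices with abscissa in $J\setminus J'$. In the first case the skipped vertices are further right than all the vertices kept, and in the second case they are further left.
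\end{proof}

Let $\Sigma$ be the closed path that goes counterclockwise around $B$ with the triangles $F$ and $F'$ removed:
\[
\Sigma:\ (0,0),\ s,\ (q,0),\ (q,q),\dots,(q,H),\ s',\ (0,H),\dots,(0,q),\ (0,0).
\]
All our paths will have one end on $\Sigma$ and the other at the lattice point
\[
w=s+v=(p,q+1).
\]

\begin{proposition}\label{layerB}
The layer $B$ has an $X$-combed unimodular triangulation $T_B$ that contains $F$, $F'$ and the following paths.
\begin{enumerate}
\item For $j=0,\dots,m+1$, an $X$-path $\lambda_j$ from $(0,jq)$ to $w$ and an $X$-path $\rho_j$ from $w$ to $(q,jq)$. The $\lambda_j$ differ only in their first edges, and the $\rho_j$ only in their last edges.
\item An ascending $u$-path $U_1$ and an ascending $t$-path $V_1$ from $s$ to $w$, with $U_1$ weakly to the left of $V_1$.
\item An ascending $u$-path $U_2$ and an ascending $t$-path $V_2$ from $w$ to $s'$, with $V_2$ weakly to the left of $U_2$.
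\end{enumerate}
Each of these paths meets $\Sigma$ only at its endpoint other than $w$. A path from $(1)$ and a path from $(2)$ or $(3)$ meet only at $w$.
\end{proposition}

\begin{proof}
The lines $x=p$ and $y=q+1$ cut the rectangle $I=[1,q-1]\times[1,H-1]$ into four closed boxes with common corner $w$. We call them northwest, northeast, southwest and southeast. Inside $I$, the $X$-paths will use the northwest and southeast boxes, and the other paths will use the remaining two.

(1) For $1\le x\le q-1$, the ordinates of the lattice points with abscissa $x$ form one nonzero class modulo $q$. Let $Q_x$ be the one with
\[
q<y<2q\quad\text{if } x\le p,\qquad\qquad 0<y<q\quad\text{if } x>p .
\]
Then $Q_p=w$. Define
\[
\lambda_j:\ (0,jq),Q_1,\dots,Q_p,\qquad\qquad \rho_j:\ Q_p,\dots,Q_{q-1},(q,jq).
\]
The class of $y$ is $1$ only for $x=p$, and it is $-1$ only for $x=q-p>p$. So $Q_x$ has ordinate in $[q+2,2q-2]$ for $x<p$, and in $[2,q-1]$ for $x>p$. It follows that $Q_1,\dots,Q_p$ runs in the northwest box and $Q_p,\dots,Q_{q-1}$ in the southeast box. Both meet the lines $x=p$ and $y=q+1$ only at $w$, and neither contains $s$ or $s'$.

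(2) Let $U_1$ and $V_1$ be the parts from $s$ to $w$ of $\Gamma_{\{1,\dots,p\}}$ and $\Gamma_{\{p-r+1,\dots,p\}}$, respectively. By Lemma \ref{strip} they have the stated properties. They lie in the southwest box.

(3) Let $J=\{p,\dots,2p-1\}$ and $J'=\{p,\dots,p+r-1\}$. The paths $\Gamma_J$ and $\Gamma_{J'}$ both lead from $w$ to
\[
w^*=w+mv=(p,H+1),
\]
in $mp\ge2$ and $mr\ge1$ steps respectively. The point $w^*$ is outside $B$, so we change their ends. The point
\[
g=w^*+t=(p+r,\ H+1-n)
\]
has abscissa in $J$ and satisfies $u\wedge(w^*-g)=1$. So it is the vertex preceding $w^*$ on $\Gamma_J$. Moreover,
\[
s'=g+(n-2)u .
\]
Let $f$ be the vertex preceding $g$ on $\Gamma_J$, and let $f'$ be the vertex preceding $w^*$ on $\Gamma_{J'}$. Either of them may equal $w$. Define the two paths as follows.
\begin{itemize}
\item $U_2$ follows $\Gamma_J$ from $w$ to $f$, and then steps to $s'$.
\item $V_2$ follows $\Gamma_{J'}$ from $w$ to $f'$, steps to $g$, and then takes $n-2$ steps $u$ to reach $s'$.
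\end{itemize}
Since $s'-g$ is a multiple of $u$, the path $U_2$ is a $u$-path. Since $g-w^*=t$ and $t\wedge u=1$, the path $V_2$ is a $t$-path. The abscissa of $g$ is not in $J'$, so $f'$ comes strictly before $g$ on $\Gamma_J$. Hence both paths are ascending. Their abscissae lie between $p$ and $\max\{2p-1,q-p\}\le q-1$, so both lie in the northeast box.

To compare them, let $W$ follow $\Gamma_J$ from $w$ to $g$ and then go straight to $s'$. The path $V_2$ is obtained from $W$ by skipping vertices before $g$. The skipped vertices have $x\ge p+r$, while the vertices kept up to and including $g$ have $x\le p+r$. So $V_2$ lies weakly to the left of $W$. The path $U_2$ is obtained from $W$ by replacing $f,g,s'$ with the segment $[f,s']$. Since
\[
(g-f)\wedge(s'-g)=-(n-2)\le0,
\]
the point $g$ is weakly to the left of that segment. So $W$ lies weakly to the left of $U_2$.

It remains to check compatibility. The paths $U_1,V_1$ are compatible with each other, and so are $U_2,V_2$. The southwest and northeast boxes meet each other, and meet the path $Q_1,\dots,Q_{q-1}$, only at $w$.

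All other segments lie in the four triangles
\[
F,\quad F',\quad \conv\{(0,0),(0,H),Q_1\},\quad \conv\{(q,0),(q,H),Q_{q-1}\},
\]
where they join the apex to lattice points of the base. Each of these triangles meets $I$ only at its apex. The points $s,s'$ are at distance $1$ from a horizontal side of $B$ and at least $2$ from the vertical sides. The points $Q_1,Q_{q-1}$ are at distance $1$ from a vertical side and at least $2$ from the horizontal sides. So at each corner of $B$ the line of slope $\pm1$ separates the two adjacent triangles, and the four triangles meet one another only at corners of $B$.

This proves compatibility and the last two assertions of the statement. Let $T_B$ be any unimodular triangulation containing all these segments. The paths $\lambda_j+\rho_j$ show that it is $X$-combed.
\end{proof}

\section{Triangulations of dilated 3-polytopes}\label{triang}

We keep the notation of Section \ref{paths} and fill the remaining slab.

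\begin{proposition}\label{slab}
Let $k\ge3$ and $2\le p<q/2$. The triangulations $T_A$ and $T_B$ extend to a standard unimodular triangulation of $S_{k-2}$.
\end{proposition}

\begin{proof}
We use the symbols $T_A,T_B,D,D',F,F'$ also for the sums of the corresponding triangles of $T_A$ and $T_B$. Then $K=T_A-D-D'$ is a sum of triangles of $T_A$ with nonnegative coefficients. Its boundary is a closed polygon
\[
\partial K=E_1+\dots+E_N,\qquad N=2m+4,
\]
whose sides are listed in Table \ref{sides}. The side $E_i$ goes from a corner $c_{i-1}$ to a corner $c_i$ by repeating a primitive step $e_i$. Indices are taken modulo $N$. Two sides overlap when $p=2$ and $m=1$, which does not affect the argument.

The table assigns to each side a path $\gamma_i$ in $T_B$, going from a vertex $z_i$ of $\Sigma$ to $w$. By Proposition \ref{layerB}, each $\gamma_i$ is an $e_i$-path.

\begin{table}[htb]
\centering
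\begin{tabular}{|c|c|c|c|c|c|}
\hline
$i$ & $c_{i-1}$ & $c_i$ & $e_i$ & $\gamma_i$ & $z_i$\\
\hline
$1$ & $(0,0)$ & $(2np,2n)$ & $u$ & $U_1$ & $s$\\
$2$ & $(2np,2n)$ & $(2q,0)$ & $t$ & $V_1$ & $s$\\
$2+j$ & $(2q,(j-1)q)$ & $(2q,jq)$ & $v$ & $-\rho_j$ & $(q,jq)$\\
$m+3$ & $(2q,mq)$ & $(2r,mq-2n)$ & $-u$ & $-U_2$ & $s'$\\
$m+4$ & $(2r,mq-2n)$ & $(0,mq)$ & $-t$ & $-V_2$ & $s'$\\
$2m+5-j$ & $(0,jq)$ & $(0,(j-1)q)$ & $-v$ & $\lambda_j$ & $(0,jq)$\\
\hline
\end{tabular}
\caption{The sides of the polygon in $A$ and their paths in $B$. Here $1\le j\le m$.}
\label{sides}
\end{table}

The points $z_1,\dots,z_N$ appear in this order along $\Sigma$. Let $\sigma_i$ be the part of $\Sigma$ from $z_i$ to $z_{i+1}$, with $\sigma_1=\sigma_{m+3}=0$. Let $R_i$ be the unique $2$-chain of $T_B$ with
\[
\partial R_i=\sigma_i+\gamma_{i+1}-\gamma_i .
\]
Its coefficients are the winding numbers of this cycle. We claim that they are nonnegative. There are three cases.
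\begin{itemize}
\item For $i=1$ and $i=m+3$, the cycle is $V_1-U_1$ or $U_2-V_2$. It goes up along an ascending path and comes down along one that lies weakly to its left.
\item If $E_i$ and $E_{i+1}$ both have step $v$, or both have step $-v$, the cycle reduces to the counterclockwise boundary of a triangle with base $\sigma_i$ and apex $Q_{q-1}$ or $Q_1$.
\item For $i=2,\ m+2,\ m+4,\ N$, the last two assertions of Proposition \ref{layerB} show that the cycle is a simple closed curve in $B$. It contains an edge of $\partial B$ traversed counterclockwise, so it is counterclockwise.
\end{itemize}
This proves the claim. Also, a $2$-chain of $T_B$ is determined by its boundary, and $\sum\partial R_i=\Sigma$. Hence
\begin{equation}\label{sumR}
F+F'+\sum_i R_i=T_B .
\end{equation}

Now join the inside of the polygon to $w$, each side to its path, and each corner to the region between the two adjacent paths:
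\[
C_0=Kw-\sum_iE_i\gamma_i+\sum_ic_iR_i .
\]
The three kinds of terms have boundaries
\begin{align*}
\partial(Kw)&=\textstyle\sum_iE_iw-K,\\
\partial(-E_i\gamma_i)&=-(c_i-c_{i-1})\gamma_i-E_i(w-z_i),\\
\partial(c_iR_i)&=R_i-c_i(\sigma_i+\gamma_{i+1}-\gamma_i).
\end{align*}
On summing, the terms $E_iw$, $c_i\gamma_i$ and $c_{i-1}\gamma_i$ cancel, and we get
\begin{equation}\label{C0}
\partial C_0=\sum_iR_i-K+\sum_iE_iz_i-\sum_ic_i\sigma_i .
\end{equation}

It remains to fill the two gaps at $D$ and $D'$. Let $a_0,a_1,a_2$ be the points $(0,0),(q,0),(2q,0)$ of $A$, and let $b_0,b_1$ be the points $(0,0),(q,0)$ of $B$. Thus $a_0=c_N$, $a_2=c_2$, and
\[
\partial D=[a_0,a_1]+[a_1,a_2]-E_1-E_2,\qquad
\partial F=[b_0,b_1]+[b_1,s]+[s,b_0].
\]
Put
\[
C_1=Ds+a_1F-[a_0,a_1][b_0,s]-[a_1,a_2][b_1,s].
\]
The last two terms have the form required in \eqref{types}, because $h\wedge u=h\wedge(u-h)=1$. Expanding gives
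\begin{equation}\label{C1}
\partial C_1=F-D+G-(E_1+E_2)s+a_0[b_0,s]+a_2[s,b_1],
\end{equation}
where
\[
G=[a_0,a_1]b_0-a_1[b_0,b_1]+[a_1,a_2]b_1 .
\]
The triangles of $G$ triangulate the facet $y=0$ of the slab. The last three terms of \eqref{C1} cancel against terms of \eqref{C0}, since $z_1=z_2=s$, the path $\sigma_N$ ends with $[b_0,s]$, and the path $\sigma_2$ starts with $[s,b_1]$.

The map $(x,y,z)\mapsto((k-z)q-x,\ zq-y,\ z)$ preserves the lattice and the orientation, and acts on each layer as the half-turn about its center. It sends $D,F,s,E_1,E_2$ to $D',F',s',E_{m+3},E_{m+4}$, as subsets of the two layers. Define $C_2$ by the formula for $C_1$, using $D'$, $F'$ and the images of the points involved. The same cancellation takes place, and it leaves a triangulation $G'$ of the facet $y=zq$.

Let $C=C_0+C_1+C_2$. By \eqref{types} and the claim, $C$ is a sum of positively oriented unimodular tetrahedra contained in the slab. By \eqref{sumR}, \eqref{C0} and \eqref{C1}, its boundary consists of $T_B-T_A+G+G'$ and the following triangles, each with coefficient $\pm1$:
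\begin{itemize}
\item for $1\le j\le m$, the $j$-th edge of the left side of $A$ joined to the point $(0,jq)$ of $B$, and the $j$-th edge of its right side joined to $(q,jq)$;
\item for $0\le j\le m$, the point $(0,jq)$ of $A$ joined to the $(j+1)$-th edge of the left side of $B$, and the point $(2q,jq)$ joined to the $(j+1)$-th edge of its right side.
\end{itemize}
Here edges are counted in order of increasing $y$. These triangles triangulate the two remaining facets of the slab. Their non-horizontal edges, and those of $G$ and $G'$, have the directions \eqref{directions}. Lemma \ref{criterion} finishes the proof.
\end{proof}

\begin{rem}
The construction can be checked by counting. The paths $U_1,V_1,U_2,V_2$ have $p$, $r$, $mp-1$ and $mr+n-2$ edges, and each pair $\lambda_j,\rho_j$ has $q$ edges in total. So the number of tetrahedra with two vertices in each layer is
\[
2np+2r+2n(mp-1)+2(mr+n-2)+mq+4=(3m+2)q .
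\]
The layers $A$ and $B$ have $4mq$ and $2(m+1)q$ triangles. The total is $(9m+4)q$, which equals the normalized volume $6q\int_{k-2}^{k-1}z(k-z)\,dz$ of the slab. For $k=3$ the three slabs have $7q$, $13q$ and $7q$ tetrahedra.
\end{rem}

The three parts of Theorem \ref{main} now follow.

\begin{proposition}\label{tetra}
For every empty lattice tetrahedron $\Delta$ and every $k\ge3$, the dilation $k\Delta$ has a unimodular triangulation with standard boundary.
\end{proposition}

\begin{proof}
The case $p=1$ is Proposition \ref{easy}(3). Otherwise, take any $Y$-combed triangulations of $L_0,\dots,L_{k-3}$, together with $T_A$ on $L_{k-2}$ and $T_B$ on $L_{k-1}$. Extend them to $S_0,\dots,S_{k-3}$ by Proposition \ref{easy}(1), to $S_{k-2}$ by Proposition \ref{slab}, and to $S_{k-1}$ by Proposition \ref{easy}(2). Consecutive slabs induce the same triangulation on their common layer.
\end{proof}

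\begin{corollary}\label{poly}
Let $T$ be a lattice triangulation of a lattice $3$-polytope $P$, and let $k\ge3$. Then $kT$ can be refined to a unimodular triangulation of $kP$.
\end{corollary}

\begin{proof}
By stellar subdivisions at unused lattice points, we may assume that all tetrahedra of $T$ are empty. Apply Proposition \ref{tetra} to each of them. A triangle $\tau$ of $T$ is empty, and hence unimodular. The only unimodular triangulation of $k\tau$ with all edges parallel to those of $\tau$ is the one cut out by the lattice lines in these three directions. So the triangulations of adjacent dilated tetrahedra agree on their common faces.
\end{proof}

\begin{corollary}\label{threshold}
Let $\kappa(P)$ be the least positive integer $k$ such that $kP$ has a unimodular triangulation, where $P$ is a lattice $3$-polytope. Then $\kappa(P)\le3$, and $kP$ has a unimodular triangulation for every $k\ge\kappa(P)$. For an empty tetrahedron,
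\[
\kappa(\Delta)=
\begin{cases}
1&\text{if } q=1,\\
2&\text{if } q>1\text{ and } p\equiv\pm1\pmod q,\\
3&\text{otherwise.}
\end{cases}
\]
\end{corollary}

\begin{proof}
By Corollary \ref{poly}, the first assertion only requires that $2P$ have a unimodular triangulation whenever $P$ does. This follows from Proposition \ref{easy}(3) with $q=1$, by the same gluing. An empty tetrahedron has a unimodular triangulation only if $q=1$. Its second dilation has one if and only if $p\equiv\pm1\pmod q$, by \cite{ks} and \cite[Section 3]{sz}.
\end{proof}

For empty tetrahedra the value of $\kappa$ is thus known. In a general polytope the triangulation of $2P$ need not respect any decomposition into dilated empty tetrahedra, and the following question remains.

\begin{pbm}
Which lattice $3$-polytopes $P$ have $\kappa(P)=3$?
\end{pbm}

\end{document}
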